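\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}

\begin{document}

\title{\bf An elementary proof of the fixed point characterizations of
continuous univariate probability distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Betsch and Ebner characterized a large class of univariate probability laws
by a fixed point identity which extends the explicit formula of the zero-bias
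distribution. We prove their theorem in two short paragraphs, from one
application of Fubini's theorem and the quotient rule. Neither test functions
nor Stein's equation occur. The same argument covers semi-bounded and bounded
supports, and it shows that the three conditions on Mills ratios in the
original results can be deleted. As a by-product, we obtain an identity on the
unit interval which applies to all Beta distributions, including the arcsine
law.
\end{abstract}

\section{Introduction}
\label{SEC intro}

Many characterizations in Stein's method can be read as fixed point
statements. The best known one concerns the zero-bias transformation of
\citet{GR:1997}. In terms of the distribution function $F_X$, it says that a
centered random variable $X$ with unit variance is standard normal if, and
only if,
\begin{equation*}
  F_X(t) = \E\big[ -X \, (t - X)^+ \big], \quad t \in \R,
\end{equation*}
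where $x^+ = \max\{x, 0\}$. The main theorem of
\citet[Theorem 4.1]{BE:2021} replaces $-X$ by the score of a general density
$p$ on the real line. Under conditions recalled below, $X$ has density $p$ if,
and only if,
\begin{equation} \label{EQ intro}
  F_X(t) = \E\left[ \frac{p'(X)}{p(X)} \, (t - X)^+ \right], \quad t \in \R.
\end{equation}
Similar identities hold for other supports. Since both sides are easy to
estimate and no normalizing constant appears in (\ref{EQ intro}), such results
are used in goodness-of-fit testing [see \citet{BE:2020} and \citet{BK:2026}]
and in parameter estimation [see \citet{BEK:2021}].

The only proof of the general theorem that we know is the original one. It
rests on the density approach to Stein's method [see \citet{SDHR:2004} and
\citet{LS:2013}]. From (\ref{EQ intro}) one deduces that
$\E[f'(X) + f(X) \, p'(X)/p(X)] = 0$ for a tailored class of test functions
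$f$. One then solves Stein's equation for indicators of half lines and shows
that the solutions lie in this class. The last step needs a bound on the Mills
ratios of $p$, for which \citet[Remark 5.7]{BE:2021} report having found no
substitute. The bound is assumed again by \citet{BEK:2021}, and the discrete
theory of \citet{BEN:2022} follows the same route under an analogous
condition.

Our proof keeps the first step of the original one and replaces the rest. By
Fubini's theorem, (\ref{EQ intro}) means that
\begin{equation*}
  g(t) = \E\left[ \frac{p'(X)}{p(X)} \, \1\{X \le t\} \right]
\end{equation*}
is a density of $X$. But then the expectation which defines $g$ can be
computed with $g$ itself. This gives $g' = g \, p'/p$, so $g/p$ is constant,
and $g = p$.

The idea of identifying a fixed point through a differential equation for its
density is not ours. The closest earlier work is \citet[Proposition 3.3 and
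the remark following it]{D:2017}, who uses it to obtain Stein
characterizations without solving Stein's equation. He treats a generalized
zero-bias transformation, whose fixed points are mixtures of a half-normal law
and its reflection, and notes the extension to biasing functions with one sign
change. His density formula is normalized and split at the point of sign
change. In (\ref{EQ intro}) the score may change sign arbitrarily often, and
the right-hand side need not be a distribution function, so those results do
not contain the theorem. Our observation is that the idea needs no
distributional transformation and applies directly to the signed function $g$.

Section \ref{SEC notation} fixes the notation, and Section \ref{SEC lemma}
states the only lemma. The main theorem follows in Section \ref{SEC line}.
Sections \ref{SEC semi} and \ref{SEC bounded} treat the other types of
support. All proofs are collected in the appendix, where \ref{APP lemma} and
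\ref{APP line} make up the complete proof of the main theorem.

\section{Notation and regularity conditions}
\label{SEC notation}

Let $p$ be a probability density on $I = (L, R)$, where
$-\infty \le L < R \le \infty$, and let $X$ be a random variable with values
in $I$. We write $X \sim p$ if $p$ is a density of $X$. Our one regularity
assumption is the first condition of \citet{BE:2021}:
\begin{itemize}
  \item[\bf (C1)] On $I$, the density $p$ is positive and continuous. It is
  continuously differentiable on a set $S(p)$ obtained from $I$ by removing
  finitely many points.
\end{itemize}
We put $\rho = p'/p$ on $S(p)$, and $\rho = 0$ at the removed points. For
comparison only, we list the other conditions of that paper, with $P$ the
distribution function of $p$:
\begin{itemize}
  \item[\bf (C2)] $|\rho| \, \min\{P, 1 - P\} / p$ is bounded on $S(p)$,
  \item[\bf (C3)] $\int_{S(p)} (1 + |x|) \, |p'(x)| \, \mathrm{d}x < \infty$,
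  \item[\bf (C4)] $P(x)/p(x) \to 0$ as $x \searrow L$,
  \item[\bf (C5)] $(1 - P(x))/p(x) \to 0$ as $x \nearrow R$.
\end{itemize}

Two standard facts are used without further mention. First, a continuous
function on $I$ whose derivative vanishes on $S(p)$ is constant, by the mean
value theorem. Second, a real function $g$ is a density of $X$ as soon as, for
each $t \in I$, it is integrable over $(L, t]$ with integral $F_X(t)$. No sign
condition has to be checked, because a finite signed measure is determined by
its values on intervals.

\section{An integral equation for the density}
\label{SEC lemma}

The following lemma takes the place of the density approach identity.

\begin{lemma} \label{LEMMA}
Assume (C1), and let $g : I \to \R$ satisfy
\begin{equation} \label{EQ increments}
  g(t) - g(s) = \E\big[ \rho(X) \, \1\{s < X \le t\} \big],
  \quad L < s < t < R,
\end{equation}
where the expectations converge absolutely.
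\begin{itemize}
  \item[(a)] If $p$ is a density of $X$, then $g - p$ is constant.
  \item[(b)] If $g$ is a density of $X$, then $g = p$.
\end{itemize}
\end{lemma}

See Appendix \ref{APP lemma} for the proof. Equation (\ref{EQ increments})
determines $g$ up to an additive constant, and each characterization below
corresponds to one choice of that constant.

\section{Distributions supported by the real line}
\label{SEC line}

We come to the main result.

\begin{theorem} \label{THM line}
Let $I = \R$, assume (C1), and suppose that
\begin{equation} \label{EQ int line}
  \E\big[ |\rho(X)| \, (t - X)^+ \big] < \infty, \quad t \in \R.
\end{equation}
Then $X \sim p$ is equivalent to
\begin{equation} \label{EQ line}
  F_X(t) = \E\big[ \rho(X) \, (t - X)^+ \big], \quad t \in \R.
\end{equation}
\end{theorem}

We prove it in Appendix \ref{APP line}.

\begin{remark}
Theorem 4.1 of \citet{BE:2021} asserts the same equivalence under the
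hypotheses (C1)--(C3), $\PP(X \in S(p)) = 1$, and
\begin{equation} \label{EQ original}
  \E|\rho(X)| < \infty, \qquad \E|X \rho(X)| < \infty.
\end{equation}
Since $(t - X)^+ \le |t| + |X|$, that theorem is contained in Theorem
\ref{THM line}. Condition (\ref{EQ int line}) asks only that the right-hand
side of (\ref{EQ line}) exist. Condition (C3) says that a random variable with
density $p$ satisfies (\ref{EQ original}). Thus it ensures that the fixed
point belongs to the class of laws considered, but it is not needed for the
equivalence.
\end{remark}

The proof also gives the characterization through the density function.

\begin{corollary} \label{COR line}
Under the assumptions of Theorem \ref{THM line}, $X \sim p$ holds if, and only
if, $t \mapsto \E[\rho(X) \, \1\{X \le t\}]$ is a density of $X$. In that case
this function equals $p$ everywhere.
\end{corollary}

\begin{example}[\textbf{A density with a cusp}]
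The density $p(x) = \frac14 \exp(-\sqrt{|x|})$ satisfies (C1) and (C3), with
$\rho(x) = -\mathrm{sign}(x)/(2\sqrt{|x|})$ for $x \neq 0$. As $x \to 0$, we
have $|\rho(x)| \to \infty$ and $\min\{P(x), 1 - P(x)\}/p(x) \to 2$, so (C2)
fails. Hence this law is covered by Theorem \ref{THM line} but not by the
original theorem.
\end{example}

\section{Distributions with semi-bounded support}
\label{SEC semi}

If $L$ is finite, the integrability condition becomes
\begin{equation} \label{EQ int semi}
  \E\big[ |\rho(X)| \, \big( \min\{X, t\} - L \big) \big] < \infty,
  \quad t \in I.
\end{equation}
It follows from (\ref{EQ original}) and, for $L = 0$, from
$\E|X \rho(X)| < \infty$ alone. The next result therefore contains Theorems
5.1 and 5.4 and Corollaries 5.3 and 5.6 of \citet{BE:2021}.

\begin{theorem} \label{THM semi}
Let $I = (L, \infty)$ with $L > -\infty$, and assume (C1) and
(\ref{EQ int semi}). The following statements are equivalent:
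\begin{itemize}
  \item[(i)] $X \sim p$,
  \item[(ii)] $F_X(t) = \E\big[ -\rho(X) \, (\min\{X, t\} - L) \big]$ for all
  $t \in I$,
  \item[(iii)] $t \mapsto \E\big[ -\rho(X) \, \1\{X > t\} \big]$ is a density
  of $X$.
\end{itemize}
If they hold, the function in (iii) equals $p$ everywhere on $I$.
\end{theorem}

Appendix \ref{APP semi} contains the proof. Supports bounded from above are
treated in Remark \ref{REMARK reflection}.

\begin{example}[\textbf{Shifted Gamma distribution}]
Let $p(x)$ be proportional to $(x - L)^{k - 1} e^{-(x - L)/\lambda}$, $x > L$,
where $k, \lambda > 0$. For $k < 1$ this density violates (C3) [see
\citet[Example 5.15]{BE:2021}]. However,
$|\rho(x)| \, (\min\{x, t\} - L) \le |k - 1| + (t - L)/\lambda$, so
(\ref{EQ int semi}) always holds. For every $k > 0$, the identity
\begin{equation*}
  F_X(t) = \E\left[ \left( \frac{1}{\lambda} - \frac{k - 1}{X - L} \right)
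  \big( \min\{X, t\} - L \big) \right], \quad t > L,
\end{equation*}
thus singles out $p$ among all laws on $(L, \infty)$, with no moment
assumption.
\end{example}

\section{Distributions with bounded support}
\label{SEC bounded}

At a finite right endpoint the density need not vanish, and its limit enters
as the additive constant in $g$.

\begin{theorem} \label{THM bounded}
Let $I$ be bounded, assume (C1) and (\ref{EQ int semi}), and suppose that
$b = \lim_{x \nearrow R} p(x)$ exists and is finite. The conclusions of
Theorem \ref{THM semi} hold once $b \, (t - L)$ is added to the right-hand
side in (ii) and $b$ is added to the function in (iii).
\end{theorem}

This is proved together with Theorem \ref{THM semi}. It contains Lemma 6.1 and
Corollary 6.5 of \citet{BE:2021}.

\begin{remark} \label{REMARK reflection}
Assume (C1) and $R < \infty$. If $L = -\infty$, put $a = 0$. Otherwise,
suppose that $a = \lim_{x \searrow L} p(x)$ exists and is finite. We apply
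Theorem \ref{THM semi} or \ref{THM bounded} to $-X$ and the density
$x \mapsto p(-x)$. Provided the expectations below converge absolutely,
$X \sim p$ is seen to be equivalent to
\begin{equation*}
  \PP(X \ge t) = \E\big[ \rho(X) \, \big( R - \max\{X, t\} \big) \big]
  + a \, (R - t), \quad t \in I,
\end{equation*}
and also to $t \mapsto a + \E[\rho(X) \, \1\{X < t\}]$ being a density of $X$.
The right-hand side of the display is continuous in $t$, so we may write
$1 - F_X(t)$ on the left, as either version rules out atoms. In the density we
may write $\1\{X \le t\}$, which changes at most countably many values. This
recovers Corollaries 5.18 and 6.7 and Lemma 6.4 of \citet{BE:2021}.
\end{remark}

The original results exclude densities that are unbounded at both endpoints
[see \citet[Example 6.9]{BE:2021}]. To include them, we choose the constant so
that $g$ has integral one. By scaling, it suffices to consider the unit
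interval.

\begin{theorem} \label{THM unit}
Let $I = (0, 1)$, assume (C1), and suppose that
$\E[\,|\rho(X)| \, X (1 - X)] < \infty$. Then $X \sim p$ is equivalent to
\begin{equation} \label{EQ unit}
  F_X(t) = t - \E\big[ \rho(X) \, \big( \min\{X, t\} - t X \big) \big],
  \quad 0 < t < 1.
\end{equation}
\end{theorem}

For the proof, see Appendix \ref{APP unit}.

\begin{example}[\textbf{Beta and arcsine distributions}]
The Beta density with parameters $\alpha, \beta > 0$ has score
$\rho(x) = \frac{\alpha - 1}{x} - \frac{\beta - 1}{1 - x}$, so
$|\rho(x)| \, x (1 - x)$ is bounded. Hence (\ref{EQ unit}) characterizes each
Beta law among all laws on $(0, 1)$. The arcsine law is the case
$\alpha = \beta = \frac12$.
\end{example}

\section{Conclusions}

Each fixed point identity above says that a particular solution of
(\ref{EQ increments}) is a density of $X$, and the quotient rule identifies
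that density. Compared with the original proof of the main theorem, this
removes the class of test functions, the solution of Stein's equation and its
bounds, the treatment of atoms, the derivation of $\E[\rho(X)] = 0$, and the
second, piecewise application of Fubini's theorem. The conditions (C2), (C4)
and (C5) served only to control the test functions, and they need not be
checked in order to use the characterizations.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{LEMMA}}
\label{APP lemma}

If $X$ has a density $q$, then (\ref{EQ increments}) reads
\begin{equation*}
  g(t) - g(s) = \int_s^t \rho(x) \, q(x) \, \mathrm{d}x,
\end{equation*}
with an integrable integrand. Thus $g$ is continuous on $I$, and $g' = \rho q$
wherever $\rho q$ is continuous. In (a) we take $q = p$ and get $(g - p)' = 0$
on $S(p)$, so $g - p$ is constant. In (b) we take $q = g$, which we have just
seen to be continuous, and get
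\begin{equation*}
  \left( \frac{g}{p} \right)' = \frac{g' - \rho \, g}{p} = 0
  \quad \text{on } S(p).
\end{equation*}
So the continuous function $g/p$ is constant. The constant is $1$, since both
$g$ and $p$ have integral one. \qed

\subsection{Proof of Theorem \ref{THM line} and Corollary \ref{COR line}}
\label{APP line}

Put $g(s) = \E[\rho(X) \, \1\{X \le s\}]$. This expectation exists because
$\1\{X \le s\} \le (s + 1 - X)^+$, and $g$ satisfies (\ref{EQ increments}). As
$(t - x)^+ = \int_{-\infty}^t \1\{x \le s\} \, \mathrm{d}s$, condition
(\ref{EQ int line}) and Fubini's theorem show that $g$ is integrable over
$(-\infty, t]$, with
\begin{equation*}
  \int_{-\infty}^t g(s) \, \mathrm{d}s = \E\big[ \rho(X) \, (t - X)^+ \big],
  \quad t \in \R.
\end{equation*}
Hence (\ref{EQ line}) says precisely that $g$ is a density of $X$. If it is,
then $g = p$ by Lemma \ref{LEMMA}(b), so $X \sim p$. Conversely, if
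$X \sim p$, then $g - p$ is constant by Lemma \ref{LEMMA}(a). Being integrable
over $(-\infty, 0]$, it vanishes, so $g = p$ is a density of $X$. \qed

\subsection{Proof of Theorems \ref{THM semi} and \ref{THM bounded}}
\label{APP semi}

Set $b = 0$ if $R = \infty$, and put $g(s) = b - \E[\rho(X) \, \1\{X > s\}]$
for $s \in I$. The expectation exists because
$(s - L) \, \1\{X > s\} \le \min\{X, s\} - L$, and $g$ satisfies
(\ref{EQ increments}). As
$\min\{x, t\} - L = \int_L^t \1\{x > s\} \, \mathrm{d}s$, condition
(\ref{EQ int semi}) and Fubini's theorem give
\begin{equation*}
  \int_L^t g(s) \, \mathrm{d}s
  = \E\big[ -\rho(X) \, \big( \min\{X, t\} - L \big) \big] + b \, (t - L),
  \quad t \in I.
\end{equation*}
So (ii) and (iii) are equivalent. By Lemma \ref{LEMMA}(b), they imply $g = p$
and hence (i). If (i) holds, then $g - p$ equals a constant $c$ by Lemma
\ref{LEMMA}(a). As $s \nearrow R$, dominated convergence gives $g(s) \to b$,
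and thus $p(s) \to b - c$. This forces $c = 0$, by the definition of $b$ if
$R < \infty$ and by the integrability of $p$ if $R = \infty$. Therefore (iii)
holds. \qed

\subsection{Proof of Theorem \ref{THM unit}}
\label{APP unit}

For $x, s \in (0, 1)$ let $k(x, s) = \1\{x > s\} - x$. Then $|k(x, s)|$ equals
$1 - x$ for $s < x$ and $x$ for $s \ge x$, whence
\begin{equation*}
  |k(x, s)| \le \frac{x (1 - x)}{s (1 - s)}
  \quad \text{and} \quad
  \int_0^1 |k(x, s)| \, \mathrm{d}s = 2 x (1 - x).
\end{equation*}
By the inequality, $g(s) = 1 - \E[\rho(X) \, k(X, s)]$ is well defined and
satisfies (\ref{EQ increments}). By the equality, Fubini's theorem applies. It
shows that $\int_0^t g(s) \, \mathrm{d}s$ is the right-hand side of
(\ref{EQ unit}) and that $\int_0^1 g(s) \, \mathrm{d}s = 1$. Thus
(\ref{EQ unit}) says that $g$ is a density of $X$, which implies $X \sim p$ by
Lemma \ref{LEMMA}(b). Conversely, if $X \sim p$, then $g - p$ is constant by
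Lemma \ref{LEMMA}(a) and has integral zero, so $g = p$ is a density of $X$.
\qed

\end{document}
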